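\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\cO{{\mathcal O}_C}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Cliff{\operatorname{Cliff}}

\begin{document}

\title[Butler's conjecture]{A short proof of Butler's conjecture for K3 curves\\ in rank one and in high slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh, Novik and Ortega recently proved Butler's conjecture, in rank one and in slope greater than $2g-2$, for general curves of genus $g\ge8$ in the primitive linear system of a K3 surface of Picard rank one. Their proof uses wall-crossing for Bridgeland stability conditions.

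We deduce their theorem from one dimension count on a Quot scheme and Clifford-type bounds for semistable bundles. In rank one the argument works on every Petri curve of genus $g\ge3$, which proves a conjecture of Bhosle, Brambila-Paz and Newstead. In slope greater than $2g-2$ it works on every curve of genus $g\ge6$ and Clifford index at least two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge3$. A coherent system of type $(r,d,n)$ consists of a vector bundle $E$ of rank $r$ and degree $d$ and an $n$-dimensional subspace $V\subset H^0(E)$. We record it by its evaluation map
\[
  \bigl[\cO\otimes V\xrightarrow{\ \varphi\ }E\bigr],
\]
and call it \emph{generated} if $\varphi$ is surjective. As in \cite{FNO}, let $M_\infty(r,d,n)$ be the moduli space of systems for which $E$ is semistable and
\[
  \frac{\dim\bigl(V\cap H^0(E')\bigr)}{\rk E'}<\frac nr
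\]
for all subbundles $0\ne E'\subsetneq E$ of slope $d/r$. These are the systems that are $\alpha$-stable for small $\alpha>0$. Butler \cite{Bu97} conjectured that, when $C$ is general and $n>r$, a general member of $M_\infty(r,d,n)$ is generated and has stable kernel.

Recall that $C$ is a \emph{Petri curve} if the multiplication map
\[
  H^0(A)\otimes H^0(\omega_C\otimes A^\vee)\longrightarrow H^0(\omega_C)
\]
is injective for every line bundle $A$. We prove the following.

\begin{Thm}\label{thm-main}
Let $C$ be a Petri curve of genus $g$, and let $n>r>0$. Assume that
\begin{itemize}
\item $r=1$ and $g\ge3$; or
\item $d>r(2g-2)$ and $g\ge6$.
\end{itemize}
If $M_\infty(r,d,n)$ is nonempty, then the generated systems with slope-stable kernel form a dense open subset of it.
\end{Thm}

The first case is Theorem~\ref{thm-rank-one}. The second follows from Theorem~\ref{thm-high}, which only requires $\Cliff(C)\ge2$. Indeed, let $A$ be a line bundle with $h^0(A),h^1(A)\ge2$ on a Petri curve of genus $g\ge6$. From $h^0(A)h^1(A)\le g$ we get $h^0(A)+h^1(A)\le 2+g/2$, so
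\[
  \Cliff(A)=g+1-h^0(A)-h^1(A)\ge g/2-1\ge2 .
\]

Lazarsfeld \cite{La86} proved that if a smooth curve on a K3 surface moves in a complete linear system whose members are all reduced and irreducible, then the general member is a Petri curve. Theorem~\ref{thm-main} therefore contains the main theorem of Feyzbakhsh, Novik and Ortega \cite[Theorem~1.1]{FNO}, which is the case $g\ge8$ of the next statement.

\begin{Cor}
Let $X$ be a K3 surface with $\operatorname{Pic}(X)=\mathbb ZH$. Then the conclusion of Theorem~\ref{thm-main} holds, in both cases, for a general curve $C\in|H|$ of genus $g\ge6$.
\end{Cor}

\subsection{Strategy of the proof}
Suppose that the general kernel $M=\ker\varphi$ has a destabilizing subbundle $S$. Then the flags $S\subset M\subset\cO\otimes V$ depend on at least as many parameters as the kernels do. We count these flags by choosing $S$ first and $M$ second. With $Q=M/S$ and $G=(\cO\otimes V)/S$, this gives
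\[
  \ext^1(S,G)+\ext^1(Q,E)\ge-\chi(S,Q).
\]
Both cases of the theorem are proved by contradicting this inequality.

In high slope, $\Ext^1(Q,E)$ vanishes. The inequality then forces one Harder--Narasimhan factor of $S^\vee\otimes G$ to have more sections than Mercat's refinement of Clifford's theorem allows. In rank one, $G$ is an extension of $\det S^\vee$ by a trivial bundle. The Petri condition then bounds $\ext^1(S,G)$, and Clifford's theorem bounds $\ext^1(Q,E)$.

We use no derived categories, wall-crossing or reduction of the degree, and no section bounds particular to K3 surfaces. Unstable and strictly semistable kernels are excluded at the same time.

\subsection{Related work}
Butler \cite{Bu94} showed that the kernel is stable when $V=H^0(E)$ and $E$ is stable of slope greater than $2g$. In rank one on a general curve, semistability is due to Bhosle, Brambila-Paz and Newstead \cite{BBN15}, and stability to Farkas and Larson \cite{FL}, who argue by degeneration. The rank one case of Theorem~\ref{thm-main} is \cite[Conjecture~1.3]{BBN15}. It was known for $n\le5$, for $g\ge2n-6$ and in several ranges of degrees; see the list in \cite[\S2.2]{BN}.

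The works closest to this one are \cite{FNO} and \cite{BBN15}. Both bound the dimension of a destabilized locus by counting extensions of coherent systems, and both control the error term by Clifford-type inequalities. In particular, the idea of summing Mercat's bounds over tensor products of Harder--Narasimhan factors comes from the last case of \cite[proof of Theorem~3.1, Step~2]{FNO}. No result of either paper is used below. Counting flags in order to prove generic stability is a standard method, going back at least to Dr\'ezet and Le Potier \cite{DL}. Step~1 in Section~\ref{sec-high} is an argument of Butler \cite{Bu94}.

\section{A dimension count on the Quot scheme}\label{sec-count}

We first collect the results we quote. Stability always means slope stability. We write $\mu^+(F)$ for the largest Harder--Narasimhan (HN) slope of a bundle $F$, and put
\[
  h(F):=\frac{h^0(F)}{\rk F}.
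\]
The tensor product of two semistable bundles is semistable \cite[Theorem~3.1.4]{HL}. At a quotient $F''$ with kernel $F'$, the local dimension of a Quot scheme on $C$ satisfies
\begin{equation}\label{eq-quot}
  \chi(F',F'')\le\dim\Quot\le\hom(F',F''),
\end{equation}
where $\chi=\hom-\ext^1$ \cite[Proposition~2.2.8]{HL}.

We use the following standard properties of a globally generated bundle $N$ of rank $s$ on a curve.
\begin{itemize}
\item A general subspace of $H^0(N)$ of dimension greater than $s$ generates $N$.
\item There is an exact sequence $0\to\cO^{\oplus(s-1)}\to N\to\det N\to0$.
\item $N$ has a trivial direct summand of rank $h^0(N^\vee)$.
\item If $N$ is not trivial, then $\deg N>0$ and $h^0(N)>s$.
\end{itemize}

Finally, we need three bounds on sections. Part (a) below is Clifford's theorem for bundles \cite[Theorem~2.1]{BGN}. Parts (b) and (c) are due to Mercat; see \cite[Chapitre~2, Th\'eor\`eme~A.1]{Me99} and \cite[Theorem~2.1]{Me02}.

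\begin{Thm}\label{thm-sections}
Let $B$ be a semistable bundle of slope $x$ on $C$.
\begin{enumerate}
\item[(a)] If $0\le x\le 2g-2$, then $h(B)\le1+\frac x2$.
\item[(b)] If $0<x<2$, then $h(B)\le1+\frac{x-1}{g}$.
\item[(c)] If $\Cliff(C)\ge2$ and $2\le x\le g-1$, then $h(B)\le\max\bigl\{\frac x2,\ 1+\frac{x-1}{g-2}\bigr\}$.
\end{enumerate}
\end{Thm}

Fix $n>r>0$. Surjectivity of $\varphi$ is an open condition on $M_\infty(r,d,n)$, and among generated systems so is stability of the kernel. Thus only density is at issue in Theorem~\ref{thm-main}.

\begin{Prop}\label{prop-count}
Suppose that the systems with stable kernel are not dense among the generated systems in $M_\infty(r,d,n)$. Then there are a generated system $[\cO\otimes V\xrightarrow{\varphi}E]$ in $M_\infty(r,d,n)$ and an exact sequence of nonzero vector bundles
\[
  0\longrightarrow S\longrightarrow M=\ker\varphi\longrightarrow Q\longrightarrow0
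\]
with the following properties. Put
\[
  G=(\cO\otimes V)/S,\qquad s=\rk S,\qquad q=\rk Q,\qquad u=-\mu(S),\qquad w=-\mu(Q).
\]
\begin{enumerate}
\item[(a)] $S^\vee$ is stable and globally generated, and $H^0(S)=0$.
\item[(b)] $0<u\le\frac{d}{n-r}\le w$ and $\mu^+(Q)<0$.
\item[(c)] $G$ is globally generated and fits into an exact sequence $0\to Q\to G\to E\to0$.
\item[(d)] $\ext^1(S,G)+\ext^1(Q,E)\ge sq\,(g-1+w-u)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By assumption, some nonempty open subset of $M_\infty(r,d,n)$ consists of generated systems whose kernels are not stable. Fix a vector space $V$ of dimension $n$. The quotients $\cO\otimes V\to E$ which represent these systems form a nonempty open subset $U$ of $\Quot(\cO\otimes V)$.

Let $Z$ be the scheme of flags of subbundles $0\ne S\subsetneq M\subset\cO\otimes V$ such that $M$ is the kernel of a point of $U$, the bundle $S$ is stable, and $\mu^+(M/S)\le\mu(S)$. These are open conditions in the flag Quot scheme.

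Every point of $Z$ satisfies (a), (b) and (c). Indeed, $S^\vee$ is a quotient of $\cO\otimes V^\vee$, and $H^0(S)\subset H^0(M)=0$ because $V$ injects into $H^0(E)$. So $S^\vee$ is not trivial, and $u>0$. The remaining assertions follow from the definitions. In particular $-d<\deg S<0$, so $Z$ is of finite type.

The projection $Z\to U$ is surjective: given $M$, take $S$ of least rank among its subbundles of slope $\mu^+(M)$. By \eqref{eq-quot} we can therefore choose a point $z=(S\subset M)$ with
\[
  \dim_zZ\ge\dim U\ge\chi(M,E).
\]
Now consider the other projection $Z\to\Quot(\cO\otimes V)$, which remembers only $S$. Its fibre through $z$ is open in $\Quot(G)$, and $z$ corresponds there to the quotient $G\to E$ with kernel $Q$. Applying \eqref{eq-quot} to the base and to the fibre gives
\[
  \chi(M,E)\le\dim_zZ\le\hom(S,G)+\hom(Q,E).
\]
By additivity, $\chi(S,G)+\chi(Q,E)=\chi(S,Q)+\chi(M,E)$. Subtracting this and using Riemann--Roch, we obtain
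\[
  \ext^1(S,G)+\ext^1(Q,E)\ge-\chi(S,Q)=sq\,(g-1+w-u).\qedhere
\]
\end{proof}

\section{The high-slope range}\label{sec-high}

\begin{Thm}\label{thm-high}
Let $C$ have genus $g\ge6$ and $\Cliff(C)\ge2$. Let $n>r>0$ and $\mu:=d/r>2g-2$. If $M_\infty(r,d,n)$ is nonempty, then the generated systems with stable kernel form a dense open subset of it.
\end{Thm}

We begin with generation, for which the argument is standard.

\begin{Lem}\label{lem-gen}
Under these hypotheses, $n-r\le r(\mu-g)$, and the generated systems are dense in $M_\infty(r,d,n)$.
\end{Lem}

\begin{proof}
A semistable bundle $E$ of rank $r$ and slope $\mu$ has $H^1(E)=0$ and $h^0(E)=r(\mu+1-g)$. This gives the inequality. It also shows that the pairs $(E,V)$ with $E$ semistable form a Grassmann bundle over an open part of the stack of bundles of rank $r$ and degree $d$. That stack is irreducible \cite[Appendix~A]{Ho}, so it suffices to find one generated pair with $E$ semistable.

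The condition that $H^1(E(-p))=0$ for all $p\in C$ is open, and it implies that $E$ is globally generated. It holds for a general line bundle of degree at least $g+1$. Since $d\ge r(g+1)$, it holds for some direct sum of $r$ line bundles of total degree $d$, and hence for a general semistable $E$. As $n>r$, a general $V$ generates such an $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-high}]
Suppose the theorem fails. By Lemma~\ref{lem-gen}, Proposition~\ref{prop-count} applies, and we keep its notation. By parts (b) and (c), the HN slopes of $G$ lie in $[0,\mu]$.

\medskip
\noindent\emph{Step 1. The slope of $S$.} We claim that
\begin{equation}\label{eq-u}
  u>1\qquad\text{and}\qquad\mu+u>2g .
\end{equation}
This is clear if $u\ge2$, so assume $u<2$. Write $G=\cO^{\oplus b}\oplus F$ with $b=h^0(G^\vee)$. Then $su=\deg F\le\mu\rk F$. The sequence $0\to G^\vee\to\cO\otimes V^\vee\to S^\vee\to0$ gives
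\[
  h^0(S^\vee)\ge n-b=s+\rk F\ge s\,(1+u/\mu).
\]
By Theorem~\ref{thm-sections}(b), $u/\mu\le(u-1)/g$. Hence $u>1$ and $\mu\ge gu/(u-1)>2g$.

\medskip
\noindent\emph{Step 2. A semistable bundle with large $h^1$.} Since $\mu^+(Q)<0$ and $\mu>2g-2$, we have $\Ext^1(Q,E)=\Hom(E,Q\otimes\omega_C)^\vee=0$. Let $G_j$ be the HN factors of $G$. Proposition~\ref{prop-count}(d) and (c) give, respectively,
\begin{align*}
  \sum_j h^1(S^\vee\otimes G_j)&\ge sq\,(g-1+w-u),\\
  \sum_j\rk(S^\vee\otimes G_j)\bigl(\mu-\mu(G_j)\bigr)&=s\,(\mu\rk G-\deg G)=sq\,(\mu+w).
\end{align*}
Each $S^\vee\otimes G_j$ is semistable, so a factor $G_j$ of slope $\mu$ contributes zero to both sums. Comparing the remaining terms, we find a factor $G_j$ of slope $v\in[0,\mu)$ such that $B:=S^\vee\otimes G_j$ satisfies
\begin{equation}\label{eq-eta}
  \eta:=\frac{h^1(B)}{\rk B}\ \ge\ \frac{g-1+w-u}{\mu+w}\,(\mu-v)>0 .
\end{equation}
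Put $x=\mu(B)=u+v$. Since $u>1$ and $H^1(B)\ne0$, we have $1<x\le2g-2$.

The fraction on the right of \eqref{eq-eta} arises from $\frac{g-1}{\mu+u}<1$ by adding $w-u\ge0$ to the numerator and the denominator, so it is at least $\frac{g-1}{\mu+u}$. Together with \eqref{eq-u}, this gives
\begin{equation}\label{eq-line}
  \eta\ \ge\ (g-1)\Bigl(1-\frac{x}{\mu+u}\Bigr)\ >\ (g-1)\Bigl(1-\frac{x}{2g}\Bigr).
\end{equation}

\medskip
\noindent\emph{Step 3. No such bundle exists.}

\smallskip
\textbf{Case $1<x\le g-1$.} By Riemann--Roch, $h(B)=\eta+x+1-g$. Thus \eqref{eq-line} gives $h(B)>\frac{g+1}{2g}x>\frac x2$.

By Lemma~\ref{lem-gen}, $w\ge\frac d{n-r}\ge\frac{\mu}{\mu-g}$, which rearranges to $g(\mu+w)\le\mu(g-1+w)$. Substitute this in \eqref{eq-eta}, and then use $w\ge u$ and $\mu>g-1+x$:
\[
  \eta\ \ge\ g\Bigl(1-\frac{u}{g-1+w}\Bigr)\Bigl(1-\frac v\mu\Bigr)
  \ \ge\ g\cdot\frac{g-1}{g-1+u}\cdot\frac{g-1+u}{g-1+x}
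  \ =\ \frac{g(g-1)}{g-1+x}.
\]
Equivalently,
\[
  h(B)\ \ge\ 1+\frac{x}{g-1+x}\,(x-1).
\]
The coefficient $\frac{x}{g-1+x}$ exceeds $\frac1g$ because $x>1$. If $x\ge2$, it is at least $\frac2{g+1}$, which exceeds $\frac1{g-2}$ because $g\ge6$. So $B$ violates Theorem~\ref{thm-sections}(b) or (c).

\smallskip
\textbf{Case $g-1<x<2g-2$.} The bundle $B^\vee\otimes\omega_C$ is semistable of slope $y=2g-2-x\in(0,g-1)$. By Serre duality and \eqref{eq-line},
\[
  h(B^\vee\otimes\omega_C)=\eta>\frac{(g-1)(y+2)}{2g}.
\]
The right side exceeds both $1+\frac{y-1}{g}$ and $\frac y2$. If $y\ge2$, then since $g\ge6$ we also have
\[
  \frac{(g-1)(y+2)}{2g}\ge\frac{5(y+2)}{12}>\frac{y+3}4\ge1+\frac{y-1}{g-2}.
\]
So $B^\vee\otimes\omega_C$ violates Theorem~\ref{thm-sections}(b) or (c).

\smallskip
\textbf{Case $x=2g-2$.} We have $H^1(B)^\vee=\Hom(S^\vee,G_j^\vee\otimes\omega_C)$. Here $S^\vee$ is stable and $G_j^\vee\otimes\omega_C$ is semistable of the same slope. A Jordan--H\"older filtration shows that this space has dimension at most $\rk(G_j)/s$, so $\eta\le1/s^2$. As $\eta>\frac{g-1}g$ by \eqref{eq-line}, we get $s=1$ and $\eta\le1$.

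Now $S^\vee$ is a nontrivial globally generated line bundle on a nonhyperelliptic curve, so $u\ge3$ and $\mu+u>2g+1$. The first inequality of \eqref{eq-line} gives $\eta>\frac{3(g-1)}{2g+1}>1$, a contradiction.
\end{proof}

\begin{Rem}
The hypothesis on the Clifford index cannot be dropped. Let $C$ be trigonal of genus $8$, with a pencil $A$ of degree $3$. The kernel $M$ of any generated system of type $(1,15,6)$ has slope $-3$, and
\[
  h^0(M\otimes A)\ge6\,h^0(A)-h^0(E\otimes A)=12-11>0 .
\]
Hence $M$ is never stable.
\end{Rem}

\section{The rank one case}

\begin{Thm}\label{thm-rank-one}
Let $C$ be a Petri curve of genus $g\ge3$, and let $n\ge2$. If $M_\infty(1,d,n)$ is nonempty, then the generated systems with stable kernel form a dense open subset of it.
\end{Thm}

We will apply the following lemma to $S^\vee$. Part (a) is a familiar reformulation of the Petri condition, and part (b) is well known; it is also used in \cite{BBN15,FNO}. Part (c) uses a filtration by effective line bundles, in the manner of \cite{La89}.

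\begin{Lem}\label{lem-petri}
Let $N$ be a globally generated bundle of rank $s\ge1$ on a Petri curve, with $H^0(N^\vee)=0$. Then
\begin{enumerate}
\item[(a)] $H^1(N\otimes\det N)=0$;
\item[(b)] $\mu(N)\ge1+\frac{g}{s+1}$;
\item[(c)] $h^1(N)\le(s-1)(g-1)+\frac g2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $A=\det N$. Generating $N$ by $s+1$ sections and dualizing, we get
\[
  0\longrightarrow N^\vee\longrightarrow\cO\otimes W\longrightarrow A\longrightarrow0,\qquad\dim W=s+1 .
\]
Since $H^0(N^\vee)=0$, the space $W$ injects into $H^0(A)$. Twisting by $\omega_C\otimes A^\vee$ identifies $H^0(N^\vee\otimes A^\vee\otimes\omega_C)$ with the kernel of
\[
  W\otimes H^0(\omega_C\otimes A^\vee)\longrightarrow H^0(\omega_C).
\]
This map is injective by the Petri condition, so (a) follows from Serre duality. Injectivity also gives $h^1(A)\le g/(s+1)$. This is (c) when $s=1$, and it implies (b) because
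\[
  \deg N=h^0(A)-h^1(A)+g-1\ge s+g-\frac g{s+1}=s\Bigl(1+\frac g{s+1}\Bigr).
\]

For $s\ge2$ we prove (c) by induction. Since $h^0(N)>s$, some nonzero section of $N$ vanishes at a point. It spans a line subbundle $\cO(D)$ with $D$ effective and nonzero, and $h^1(\cO(D))=h^0(\omega_C(-D))\le g-1$. The quotient $N/\cO(D)$ has rank $s-1$ and satisfies the hypotheses of the lemma, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank-one}]
The space $M_\infty(1,d,n)$ is the variety of linear series $G^{n-1}_d(C)$. On a Petri curve it is, for every $d$, either empty or of pure dimension $\rho=g-n(g-d+n-1)$ \cite[Chapter~IV, Proposition~4.1]{ACGH}. The series with a base point form the image of $C\times G^{n-1}_{d-1}(C)$, which has dimension at most $\rho-n+1<\rho$. So the generated systems are dense.

Suppose the theorem fails, and take $S$, $Q$, $G$ and the line bundle $E$ from Proposition~\ref{prop-count}. Since $2\le s+1\le n-1$, Lemma~\ref{lem-petri}(b) for $S^\vee$ gives
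\[
  \frac d{n-1}\ge u\ge1+\frac g{n-1},\qquad\text{hence}\qquad d\ge g+n-1\ge g+2 .
\]

The bundle $G$ is globally generated, with rank $q+1$ and determinant $\det S^\vee$. So there is an exact sequence
\[
  0\longrightarrow\cO^{\oplus q}\longrightarrow G\longrightarrow\det S^\vee\longrightarrow0 .
\]
Tensoring it with $S^\vee$ and applying Lemma~\ref{lem-petri}(a) and (c), we find
\begin{equation}\label{eq-first}
  \ext^1(S,G)\le q\,h^1(S^\vee)\le sq\,(g-1)-q\Bigl(\frac g2-1\Bigr).
\end{equation}

Next, $\ext^1(Q,E)=h^0(Q\otimes E^\vee\otimes\omega_C)$. Since $\mu^+(Q)<0$, each HN factor $B$ of $Q\otimes E^\vee\otimes\omega_C$ has slope $y<2g-2-d\le g-4$. If $y\ge0$, then $h(B)\le1+\frac y2<\frac g2-1$ by Theorem~\ref{thm-sections}(a). If $y<0$, then $h(B)=0<\frac g2-1$ because $g\ge3$. Summing over the factors,
\begin{equation}\label{eq-second}
  \ext^1(Q,E)<q\Bigl(\frac g2-1\Bigr).
\end{equation}

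Adding \eqref{eq-first} and \eqref{eq-second} gives $\ext^1(S,G)+\ext^1(Q,E)<sq\,(g-1)$. As $w\ge u$, this contradicts Proposition~\ref{prop-count}(d).
\end{proof}

\end{document}
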